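# The Chugunova–Pelinovsky eigenvalue count by a Cayley–Hamilton argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Chugunova–Pelinovsky count of eigenvalues of a self-adjoint problem $Au=\gamma Ku$, with embedded eigenvalues of any multiplicity allowed. The proof uses neither Pontryagin's invariant subspace theorem nor any fixed point theorem, weak limit, perturbation or resolvent integral. An induction like the one for the Cayley–Hamilton theorem produces a polynomial that removes all negative directions of the form. The only compactness needed is that of a finite-dimensional sphere. Pontryagin's theorem and the other two general results of Chugunova and Pelinovsky follow quickly, one in sharper form.

## 1. The theorem and earlier proofs

### Statement

Let $H$ be a complex Hilbert space; real spaces are to be complexified. For a self-adjoint operator $G$, let $n(G)$ be the dimension of its negative spectral subspace. For a subspace $W\subset D(G)$, put
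$$\nu_G(W)=\sup\{\dim F:\ F\subset W \text{ a subspace},\ (Gu,u)\le 0 \text{ for all } u\in F\}.$$
The *root space* of a linear operator $S$ at $\lambda$ is $E_\lambda(S)=\bigcup_m\ker(S-\lambda)^m$.

Let $A$ be self-adjoint, possibly unbounded. Let $K$ be bounded, self-adjoint and injective; its inverse may be unbounded. The root spaces of the problem $Au=\gamma Ku$ are $\mathcal R_\gamma=E_\gamma(L)$, where $L=K^{-1}A$ on its natural domain. For real $\gamma$ put
$$N_n(\gamma)=\nu_K(\mathcal R_\gamma),\qquad N_p(\gamma)=\nu_{-K}(\mathcal R_\gamma).$$
These are the largest dimensions of a non-positive and of a non-negative subspace of $\mathcal R_\gamma$. Also put $N_{c^\pm}=\sum_{\pm\operatorname{Im}\gamma>0}\dim\mathcal R_\gamma$.

**Theorem 1.** *Let $t\in\mathbb R$. Suppose that $A-tK$ has a bounded inverse and that $n(K)$ and $n(A-tK)$ are finite. Then $N_{c^+}=N_{c^-}$, and*
$$\sum_{\gamma\in\mathbb R}N_n(\gamma)+N_{c^+}=n(K),\tag{1}$$
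$$\sum_{\gamma<t}N_p(\gamma)+\sum_{\gamma>t}N_n(\gamma)+N_{c^+}=n(A-tK).\tag{2}$$

This contains the main theorem of Chugunova and Pelinovsky [CP, Theorem 3]. (We use the numbering of their February 2006 preprint.) They take $A=\mathcal PL_+\mathcal P$ and $K=\mathcal PL_-^{-1}\mathcal P$, where $\mathcal P$ projects onto $H=(\ker L_-)^\perp$. They fix $\delta>0$ such that $[-\delta,0)$ contains no eigenvalue. Under their standing assumptions, $A+\delta K$ is boundedly invertible and both indices are finite. For $t=-\delta$, formulas (2) and (1) are their equalities
$$N_p^-+N_n^0+N_n^++N_{c^+}=\dim\mathcal H^-_{A+\delta K},\qquad N_n^-+N_n^0+N_n^++N_{c^+}=\dim\mathcal H_K^-.$$
The superscripts on $N_p$ and $N_n$ indicate summation over $\gamma<0$, $\gamma=0$ or $\gamma>0$. We do not need their assumption that embedded eigenvalues are simple.

### Earlier proofs

The proof in [CP] has two parts. The first is Pontryagin's theorem [P]: an operator that is self-adjoint for an inner product with $\kappa$ negative squares has a $\kappa$-dimensional non-positive invariant subspace. It is proved by Krein's method, using the Cayley transform and the Schauder–Tychonoff theorem. The second part is an analysis of Jordan chains.

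Lin and Zeng [LZ] prove a general Hamiltonian index formula that allows arbitrary embedded eigenvalues. They also start from Pontryagin's theorem. Some index formulas have been proved without it under extra hypotheses. The graphical proofs of Kollár and Miller [KM] are finite-dimensional, and the method of Hărăguş and Kapitula needs a basis of root vectors (see [LZ, §1]).

The simplest proof of Pontryagin's theorem that I know is Lomonosov's, presented in complete form by Kissin, Shulman and Turovskii [KST, §2]. It proceeds as follows.

1. Express invariance as a Riccati equation for a contraction.
2. Show, by weak operator compactness, that solvability of this equation survives a suitable mixed convergence. Use this to reduce to matrices.
3. Perturb the matrix to a strictly dissipative one, at the cost of a second limit.
4. Find the signs of its spectral subspaces by integrating the resolvent along the real line.

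The count must then still be deduced. There is also a short proof by Ismagilov, which rests on a deep theorem of J. Schwartz (see [KST, §6]). Sasvári [Sa] gave a short proof of Naimark's related theorem on commuting unitary operators; I have not been able to consult its full text.

### What is new

The contribution is the proof. The count does not need an invariant subspace. It needs only a nonzero polynomial $p$ such that the range of $p(S)$ is non-negative, where $S$ is the relevant symmetric operator. The existence of $p$ is classical. It goes back to Iohvidov and Krein and is usually deduced *from* Pontryagin's theorem (see [IKL]).

We prove it directly, in two short lemmas. An induction on dimension replaces steps 3 and 4. Steps 1 and 2 become unnecessary because the unknown is a point of $\mathbb C^{\kappa+1}$ rather than an operator, and a finite matrix computes $p(S)x$ exactly. A square root then replaces the analysis of Jordan chains.

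The auxiliary devices are known. Finite-dimensional compressions are used by Lomonosov and by Shkalikov [Sh]. Describing semidefinite subspaces by contractions is standard in Krein's school [IKL], and the binomial square root is familiar from matrix theory. Lomonosov's proof also covers certain dissipative operators in Krein spaces, which we do not treat.

Sections 2–4 contain the complete proof of Theorem 1. Section 5 recovers the other general theorems of [CP].

## 2. Three facts from linear algebra

Let $V$ be a complex vector space with a Hermitian form $[\cdot,\cdot]$, possibly degenerate. Below, $\perp$ refers to this form. Let $n(V)$ and $\nu(V)$ be the suprema of the dimensions of negative definite and of non-positive subspaces. A linear map $S:V\to V$ is *symmetric* if $[Sx,y]=[x,Sy]$ for all $x,y$.

**(L1)** *The number $\nu$ is additive over orthogonal algebraic direct sums. If $V$ is finite-dimensional and nondegenerate, then $\nu(V)=n(V)$.*

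In finite dimensions, $n$ and $\nu$ count the negative and the non-positive vectors in any orthogonal basis, by Sylvester's law. Additivity in general follows because a finite-dimensional subspace of a direct sum lies in a finite sum of finite-dimensional subspaces of the summands.

**(L2)** *If $S$ is symmetric and $\lambda\ne\bar\mu$, then $E_\lambda(S)\perp E_\mu(S)$.*

Let $(S-\mu)^my=0$. Since $S-\bar\mu$ is bijective on $E_\lambda(S)$, any $x\in E_\lambda(S)$ has the form $(S-\bar\mu)^mx'$. Hence $[x,y]=[x',(S-\mu)^my]=0$.

**(L3)** *If $X,Y:V\to V$ are linear and injective, then $Y$ maps $E_\lambda(XY)$ bijectively onto $E_\lambda(YX)$.*

The map $Y$ sends the first space into the second, and $X$ sends the second into the first. The injective map $YX$ is surjective on $E_\lambda(YX)$, because that space is a union of finite-dimensional invariant subspaces.

## 3. The polynomial and the count

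**Lemma 2.** *Let $V$ be finite-dimensional and $S$ symmetric. There is a polynomial $p\neq0$ of degree at most $n(V)$ such that*
$$[p(S)x,p(S)x]\ge0\quad\text{for all }x.\tag{3}$$

For a negative definite form this says that $p(S)=0$ with $\deg p\le\dim V$, as in the Cayley–Hamilton theorem.

*Proof.* We use induction on $\dim V$, the case $V=0$ being trivial. If the radical $V^\perp$, which is invariant, is nonzero, pass to the quotient. Otherwise take an eigenvector $e$, with $Se=\lambda e$. Then $e^\perp$ is an invariant hyperplane. Let $q$ be the polynomial for $e^\perp$.

If $[e,e]>0$, then $V=e^\perp\oplus\mathbb Ce$, and $p=q$ works.

If $[e,e]\le0$, adjoining $e$ to a negative definite subspace of $e^\perp$ gives a strictly larger non-positive subspace. So $n(e^\perp)<\nu(V)=n(V)$. Since $(S-\bar\lambda)V\subset e^\perp$, the polynomial $p(z)=(z-\bar\lambda)q(z)$ works. ∎

A *Pontryagin space* of index $\kappa<\infty$ is a Hilbert space $\Pi=H_+\oplus H_-$, with $\dim H_-=\kappa$, carrying the form
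$$[x,y]=(x_+,y_+)-(x_-,y_-).$$
A non-positive subspace meets $H_+$ only in $0$, so $\nu(\Pi)=\kappa$.

**Lemma 3.** *If $S:\Pi\to\Pi$ is symmetric, then (3) holds for some $p\ne0$ of degree at most $\kappa$.*

*Proof.* Normalize the coefficient vector of $p$ to lie in the unit sphere of $\mathbb C^{\kappa+1}$. For each $x$, the inequality in (3) defines a closed subset of this sphere. By compactness, it suffices to satisfy it for finitely many vectors $x_1,\dots,x_r$.

Let $V$ be the span of $H_-$ and the vectors $S^jx_i$ with $0\le j\le\kappa$. Let $P$ be the Hilbert space projection onto $V$. Since $V\supset H_-$, we have $[Px,y]=[x,y]$ for all $x\in\Pi$ and $y\in V$. Hence $PS|_V$ is symmetric. Moreover, $p(PS)x_i=p(S)x_i$ whenever $\deg p\le\kappa$. Apply Lemma 2 to $PS|_V$. ∎

**Proposition 4.** *Let $S:\Pi\to\Pi$ be symmetric, and let $\Omega$ be the closed upper or the closed lower half-plane. Then*
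$$\sum_{\lambda\in\Omega}\nu(E_\lambda(S))=\kappa .$$

*Proof.* By (L1) and (L2), the sum equals $\nu(E)$, where $E=\bigoplus_{\lambda\in\Omega}E_\lambda(S)$. It is therefore at most $\kappa$. It remains to find a non-positive subspace of $E$ of dimension $\kappa$.

Take $p$ from Lemma 3. The quantity
$$[(S-\mu)y,(S-\mu)y]=[Sy,Sy]-2\operatorname{Re}\mu\,[Sy,y]+|\mu|^2[y,y]$$
is unchanged when $\mu$ is replaced by $\bar\mu$. So conjugating a root of $p$ preserves (3). We may thus assume that the conjugate polynomial $\bar p$ has all its roots in $\Omega$.

By (3), $\|y_-\|\le\|y_+\|$ for all $y\in p(S)\Pi$. Thus $y_+\mapsto y_-$ is a well-defined linear contraction on a subspace of $H_+$. Extend it, by continuity and then by zero on the orthogonal complement, to a contraction $C:H_+\to H_-$. The subspace
$$F=\{v+C^*v:\ v\in H_-\}$$
is non-positive and has dimension $\kappa$. For $w=v+C^*v$, any $x\in\Pi$, and $y=p(S)x$, we have
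$$[x,\bar p(S)w]=[y,w]=(Cy_+,v)-(y_-,v)=0 .$$
Hence $F\subset\ker\bar p(S)$. Finally, $\ker\bar p(S)\subset E$ by the primary decomposition. ∎

## 4. Proof of Theorem 1

**Step 1: products.** Let $G$ and $G'$ be bounded, injective and self-adjoint on $H$, with $n(G)<\infty$. Write $G=RJR$, where $R=|G|^{1/2}$ and $J=\operatorname{sgn}G$. The form $[x,y]=(Jx,y)$ makes $H$ a Pontryagin space of index $n(G)$, and $S=RG'RJ$ is symmetric for it.

By (L3) with $X=G'RJ$ and $Y=R$, the operator $R$ maps $E_\lambda(G'G)$ bijectively onto $E_\lambda(S)$. Also $[Ru,Ru]=(Gu,u)$. Proposition 4 therefore gives
$$\sum_{\lambda\in\Omega}\nu_G(E_\lambda(G'G))=n(G).\tag{4}$$

**Step 2: the two counts.** Put $B=(A-tK)^{-1}$. Then $BK$ is the inverse of $L-t=K^{-1}(A-tK)$. Mutually inverse operators have the same finite-dimensional invariant subspaces, so
$$\mathcal R_\gamma=E_\lambda(BK)\quad\text{for }\lambda=(\gamma-t)^{-1}.$$
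The exceptional spaces $\mathcal R_t$ and $E_0(BK)$ are zero. By (L3), the substitution $u=By$ maps $E_\lambda(KB)$ bijectively onto $\mathcal R_\gamma$. It turns $(By,y)$ into $((A-tK)u,u)$.

Apply (4) with $(G,G')=(K,B)$ and with $(G,G')=(B,K)$. The map $\gamma\mapsto\lambda$ interchanges the two half-planes, and $n(B)=n(A-tK)$. For either choice of $\Omega$ we get
$$\sum_{\gamma\in\Omega}\nu_K(\mathcal R_\gamma)=n(K),\qquad \sum_{\gamma\in\Omega}\nu_{A-tK}(\mathcal R_\gamma)=n(A-tK).\tag{5}$$

**Step 3: the summands.** On $\bigoplus_\gamma\mathcal R_\gamma$, the operator $L$ is symmetric for the form $(K\cdot,\cdot)$. For any real $s$,
$$((A-sK)u,v)=(K(L-s)u,v).\tag{6}$$
If $\gamma$ is not real, then by (L2) and (6) the forms of $K$ and $A-sK$ both vanish on $\mathcal R_\gamma$. So $\gamma$ contributes $\dim\mathcal R_\gamma$ to each sum in (5).

Now let $\gamma\neq s$ be real, and put $D=(L-\gamma)/(\gamma-s)$ on $\mathcal R_\gamma$. The series $Q=\sum_{j\ge0}\binom{1/2}{j}D^j$ terminates on each vector. Its coefficients are real, so $Q$ is symmetric. Since $Q^2=1+D=(L-s)/(\gamma-s)$, the map $Q$ is bijective on $\mathcal R_\gamma$, and
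$$((A-sK)u,u)=(\gamma-s)\,(KQu,Qu).$$
Therefore
$$\nu_{A-sK}(\mathcal R_\gamma)=\begin{cases}N_n(\gamma),&\gamma>s,\\ N_p(\gamma),&\gamma<s.\end{cases}\tag{7}$$
With $s=t$ and $\Omega$ the upper half-plane, (5) becomes (1) and (2). Comparing the two choices of $\Omega$ gives $N_{c^+}=N_{c^-}$. ∎

**Remark.** The explicit rule for Jordan chains in [CP] was not needed, but it is easily recovered. Suppose that $\gamma$ is real and $\mathcal R_\gamma$ is spanned by one chain $f_1,\dots,f_m$. By symmetry, $(Kf_i,f_j)$ is $0$ for $i+j\le m$ and equals the real number $c=(Kf_1,f_m)$ for $i+j=m+1$.

For an isolated eigenvalue of finite algebraic multiplicity, the Riesz decomposition $H=\mathcal R_\gamma\oplus(BK-\lambda)^mH$ is $K$-orthogonal, so $c\ne0$. Scaling the entries with $i+j>m+1$ down to zero preserves the determinant, and hence the inertia. Thus $(N_p,N_n)=(k,k)$ if $m=2k$. If $m=2k+1$, the pair is $(k+1,k)$ for $c>0$ and $(k,k+1)$ for $c<0$. A simple embedded eigenvalue with $c=0$ has $(N_p,N_n)=(1,1)$ by definition. These are the values assigned in [CP].

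## 5. The other general theorems of [CP]

### The number of isolated eigenvalues

**Corollary 5.** *In the setting of Theorem 1, let $\omega_\pm>0$ and $\omega=\omega_+\omega_-$. Let $a$ be the dimension of the spectral subspace of $A$ for $(-\infty,\omega_+)$, and $b$ that of $K$ for $(1/\omega_-,\infty)$. Then*
$$\sum_{\gamma<\omega}N_p(\gamma)+N_{c^+}\le a+b,\qquad \sum_{\gamma\in\mathbb C\setminus[\omega,\infty)}\dim\mathcal R_\gamma\le a+b+n(K).$$

*Proof.* Let $0<s<\omega$. If $0\neq u\in D(A)$ is orthogonal in $H$ to both spectral subspaces, then
$$((A-sK)u,u)\ge(\omega_+-s/\omega_-)\|u\|^2>0.$$
Hence $\nu_{A-sK}(D(A))\le a+b$. By (L2) and (6), the spaces $\mathcal R_\gamma$ with $\operatorname{Im}\gamma\ge0$ are mutually orthogonal for this form. Step 3 now gives $\sum_{\gamma<s}N_p(\gamma)+N_{c^+}\le a+b$. Letting $s\uparrow\omega$ proves the first inequality.

For the second, add (1). Then use $N_{c^+}=N_{c^-}$ and the bound $\dim\mathcal R_\gamma\le N_p(\gamma)+N_n(\gamma)$ for real $\gamma$, which follows from Sylvester's law. ∎

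In [CP], $N_A$ and $N_K$ denote the total numbers of isolated eigenvalues of $A$ and $K$, so $a\le N_A$ and $b+n(K)\le N_K$. The positive isolated eigenvalues counted there are those in $(0,\omega)$. Our first inequality thus gives [CP, Theorem 4], with the bound $N_A+N_K$ improved to $N_A+N_K-n(K)$. The second improves their bound on the total number from $N_A+N_K+n(K)$ to $N_A+N_K$. Neither requires the absence of embedded eigenvalues.

### Positivity on the continuous spectrum

**Corollary 6.** *Let $S:\Pi\to\Pi$ be symmetric, and let $M$ be a closed invariant subspace containing no eigenvector of $S$. Then $[x,x]>0$ for all nonzero $x\in M$.*

*Proof.* The subspace $M\cap M^\perp$ is invariant and non-positive, hence finite-dimensional. It contains no eigenvector, so it is zero.

Write $[x,y]=(Gx,y)$ on $M$, with $G:M\to M$ self-adjoint. Then $G$ is injective and $G-1$ has finite rank, so $G$ is invertible and $n(G)<\infty$. With the equivalent inner product $(|G|x,y)$, the space $M$ is a Pontryagin space of index $n(G)$. Proposition 4, applied to $S|_M$, gives $n(G)=0$. ∎

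The space $\Pi_\kappa$ of [CP] is the completion of $H$ in the norm $\||K|^{1/2}u\|$. The map $|K|^{1/2}$ identifies it with the space in Step 1 for $(G,G')=(K,B)$, and identifies their operator $BK$ with $S$. So Corollary 6 gives [CP, Theorem 2], the positivity of the form on the subspace of the absolutely continuous spectrum. That subspace is not formally defined in [CP]. We use only that it is closed, invariant and free of eigenvectors.

### Pontryagin's theorem

**Corollary 7** ([P]; [CP, Theorem 1]). *Every symmetric $S:\Pi\to\Pi$ has a non-positive invariant subspace of dimension $\kappa$.*

*Proof.* Take $F$ from the proof of Proposition 4. Since $\bar p(S)F=0$, the finite-dimensional space $F+SF+\dots+S^\kappa F$ is invariant, and it has $\nu=\kappa$. So it suffices to show that a symmetric map on any finite-dimensional $V$ has a non-positive invariant subspace of dimension $\nu(V)$.

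Use the induction of Lemma 2. If $V^\perp\ne0$, take the preimage of the subspace found in $V/V^\perp$. Otherwise let $e$ be an eigenvector, and let $W$ be the subspace found in $e^\perp$.

- If $[e,e]>0$, take $W$.
- If $[e,e]<0$, take $W\oplus\mathbb Ce$.
- If $[e,e]=0$, choose $f$ with $[e,f]\ne0$. The plane $U=\operatorname{span}(e,f)$ has signature $(1,1)$. Moreover $V=U\oplus U^\perp$ and $e^\perp=\mathbb Ce\oplus U^\perp$. Hence $\nu(e^\perp)=\nu(V)$ by (L1), and we take $W$. ∎
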